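\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\ii}{\mathrm i}
\newcommand{\Op}{O_\prec}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title[Lempel--Ziv parsing]{Lempel--Ziv parsing: a local limit theorem and the exact distance to the normal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Zero biasing, growth process, Lempel--Ziv parsing, Markov source, local limit theorem, Edgeworth expansion}

\begin{abstract}
A martingale argument is applied to a growth process to obtain an expansion of the characteristic function. The expansion is used to study the Lempel--Ziv '78 parsing of a Markov source with positive transition probabilities. For the number of phrases in the first $n$ letters we prove a local limit theorem with error $O(n^{-1+\epsilon})$. We also show that its distance to the normal is asymptotic to $1/(2\sqrt{2\pi}\,\tau_n)$ in the Kolmogorov metric and to $1/(4\tau_n)$ in the $L^1$ metric, where $\tau_n$ is its standard deviation.
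\end{abstract}

\maketitle

\section{Introduction}

The zero bias transformation of Goldstein and Reinert \cite{GR} measures how far a distribution is from normal by how far the transformation moves it. Fulman and Goldstein \cite{FG} showed how to carry it out for a growth process: bias the state before the last step by the conditional variance of that step, and then zero bias the step. The error is governed by the displacement that the first biasing causes and by a third moment of the step. Their argument requires that resampling the last step give a Stein pair. We recall these ideas in Section \ref{review}. In Section \ref{general} we expand the characteristic function of a martingale, with no Stein pair needed, and we compute correction terms that resemble this displacement and third moment. This gives a one term Edgeworth expansion. General martingale bounds, as in \cite{Bo} and \cite{DMR}, lose a logarithmic factor that our application cannot afford. Expansions for smooth functions of martingales, with a correction of the same type as ours, are due to Mykland \cite{My}.

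Section \ref{length} studies the growth process of the compression algorithm of Ziv and Lempel \cite{ZL}, which cuts a text into phrases, each the shortest word that is not an earlier phrase. The size of the compressed text is essentially determined by the number $M_n$ of phrases in the first $n$ letters. The total length $L_m$ of the first $m$ phrases is the inverse process. Asymptotic normality of $M_n$ was proved by Aldous and Shields \cite{AS} for fair coin tossing, and by Jacquet and Szpankowski \cite{JS1}, \cite{JS2} for memoryless sources, along with moment and deviation estimates.

For Markov sources each phrase depends on where the previous one ends, and much less is known. Trees built from \emph{independent} Markov strings are treated in \cite{JST} and \cite{LNS}. Jacquet and Szpankowski \cite{JS3} showed that this simpler model is not asymptotically equivalent to the parsing. They obtained large deviation and redundancy results for the parsing itself, and recorded even its central limit theorem as open. We borrow from them the device of following the \emph{tail symbols}, the letters that come directly after the phrases. For $L_m$ we prove a local Edgeworth expansion and a Berry--Esseen bound of optimal order.

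Section \ref{number} contains our main result, a local limit theorem for $M_n$ together with the exact asymptotics of its distance to the normal. Unless the source is uniform, the Kolmogorov and $L^1$ distances of the standardized $M_n$ are asymptotic to
\[
\frac{\log n}{2\varsigma\sqrt{2\pi n}}\qquad\text{and}\qquad\frac{\log n}{4\varsigma\sqrt n},
\]
where $\varsigma^2$ is the asymptotic variance per letter of the log-likelihood. A continuity correction lowers the Kolmogorov error to $O(n^{-1/2})$. The uniform source is covered as well. We know of no earlier local limit theorem for $M_n$, and no determination of these distances, for any source, including fair coin tossing. We treat first order chains with positive transition probabilities, and the constants in our error terms are not explicit.

\section{Zero biasing and variance biasing}\label{review}

If $T$ has mean zero and variance $\sigma^2>0$, then by \cite{GR} there is a variable $T^*$, said to have the $T$-zero biased distribution, such that
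\begin{equation}\label{zb}
\E[Tf(T)]=\sigma^2\E f'(T^*)
\end{equation}
for all absolutely continuous $f$ for which the expectations exist. When $\sigma=0$ we put $T^*=0$. In particular
\begin{equation}\label{zbmom}
\sigma^2\E T^*=\tfrac12\E T^3\qquad\text{and}\qquad\sigma^2\E(T^*)^2=\tfrac13\E T^4 .
\end{equation}

In \cite{FG} one has $W=V+T$, where $V$ is determined by the past and the last step $T$ is conditionally centered. Under the Stein pair hypothesis, $W^*$ is the sum of $V^\Box$, the value of $V$ when the past is biased by the conditional variance of $T$, and a zero biased step. The many step analog is as follows.

Let $\F_{-1}\subset\F_0\subset\dots\subset\F_m$ be a filtration with $\F_{-1}$ trivial. By a \emph{martingale} we mean a sum $N=T_0+\dots+T_m$ of martingale differences. Put
\begin{gather*}
\sigma_i^2=\E[T_i^2|\F_{i-1}],\qquad \alpha_i=\E[T_i^3|\F_{i-1}],\\
Q=Q(N)=\sum_i\sigma_i^2,\qquad K=K(N)=\sum_i\alpha_i,\qquad \sigma^2=\E N^2=\E Q .
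\end{gather*}
Choosing step $i$ with probability $\E\sigma_i^2/\sigma^2$ and biasing by $\sigma_i^2$ produces the \emph{variance biased} law $d\Pp^\Box=(Q/\sigma^2)\,d\Pp$. If $\sigma=0$ we let $\Pp^\Box=\Pp$. Expanding the cube one step at a time gives
\begin{equation}\label{cube}
\E N^3=\E K+3\E[NQ].
\end{equation}

All our objects depend on a large integer $m$, and $\|\cdot\|_z$ is the $L^z$ norm. For a random variable $U$ and a number $y>0$ we write $U\prec y$, or $U=\Op(y)$, if
\[
\|U\|_z\le C_{z,\epsilon}\,m^\epsilon y\qquad\text{for all $z\ge1$ and $\epsilon>0$,}
\]
uniformly in any other indices. A quantity is \emph{negligible} if it is $O(m^{-A})$ for every $A$. The relation $\prec$ respects sums, products, conditional expectations and maxima over $m^{O(1)}$ indices. If $U\prec y$, then $\Pp(|U|>m^\epsilon y)$ is negligible for each $\epsilon>0$. Burkholder's inequality \cite{HH} states that
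\[
\Big\|\sum T_i\Big\|_z\le C_z\Big\|\sum T_i^2\Big\|_{z/2}^{1/2}\qquad\text{for $z\ge2$.}
\]
Thus a sum of $d$ martingale differences that are each $\prec y$ is $\prec y\sqrt d$.

Throughout, $Z$ is standard normal with density $\varphi$ and distribution function $\Phi$. The letters $C$ and $c_0$ denote positive constants that may change from line to line.

\section{General result}\label{general}

Call a martingale $N$ \emph{regular} if $T_i\prec1$, $Q-\E Q\prec m^{1/2}$ and $K-\E K\prec m^{1/2}$.

\begin{theorem}\label{gen}
Fix $q$, and let $N,N_0,X_1,\dots,X_q,Y_1,\dots,Y_q$ be martingales whose linear combinations with coefficients in $[-1,1]$ are regular, uniformly in the coefficients. Let $B\prec1$ satisfy $\E[B|\F_{m-r}]-\E B\prec m^{-1/2}$ for some integer $r\prec1$. Suppose that for some numbers $\gamma,\gamma'$,
\begin{align}
W&=\gamma+N+B+\frac1m\sum_{a=1}^qX_aY_a+\Op(m^{-1/4}),\label{H1}\\
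Q(N)&=\gamma'+N_0+\Op(m^{1/4}).\label{H2}
\end{align}
Then for $|s|\le m^{-1/2}\log m$,
\[
\E e^{\ii s(W-\E W)}=e^{-s^2\Var(W)/2}\Big(1+\frac{\kappa(\ii s)^3}{6}\Big)+\Op(m^{-2/3}),
\]
where
\begin{equation}\label{kappa}
\kappa=\E K(N)+3\E[NN_0]+\frac6m\sum_a\E[NX_a]\,\E[NY_a].
\end{equation}
\end{theorem}

The role of \eqref{H2} is to make variance biasing act as a translation of $N$ by $\E[NN_0]/\sigma^2$. This translation resembles the displacement $V^\Box-V$ of \cite{FG}. The next lemma separates its effect from that of zero biasing the steps.

\begin{lemma}\label{box}
If $N$ is regular and $|s|\le m^{-1/2}\log m$, then
\[
\E e^{\ii sN}=e^{-s^2\sigma^2/2}\Big(1+\frac{(\ii s)^3}{6}\E K\Big)-\frac{s^2\sigma^2}2\big(\E^\Box e^{\ii sN}-\E e^{\ii sN}\big)+\Op(m^{-1}).
\]
In particular, $\E e^{\ii sN}=e^{-s^2\sigma^2/2}+\Op(m^{-1/2})$.
\end{lemma}

\begin{proof}
Let $Q_i=\sigma_0^2+\dots+\sigma_i^2$. Multiplying $T_i$ by the predictable indicator of $Q_i\le\sigma^2+m^{2/3}$ changes $N$, $Q$ and $K$ only on an event of negligible probability. We may therefore keep the number $\sigma^2$ and assume that $Q\le\sigma^2+m^{2/3}$. Then the variables
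\[
Z_i=\exp\big(\ii s(T_0+\dots+T_i)+s^2(Q_i-\sigma^2)/2\big),\qquad Z_{-1}=e^{-s^2\sigma^2/2},
\]
are uniformly bounded.

Given $\F_{i-1}$, let $T_i^*$ have the zero biased distribution of $T_i$. Differentiate $\E[\exp(\ii suT_i+s^2u^2\sigma_i^2/2)|\F_{i-1}]$ in $u$, apply \eqref{zb}, and integrate over $0\le u\le1$. This yields
\[
\E[Z_i|\F_{i-1}]-Z_{i-1}=s^2\sigma_i^2\int_0^1uZ_{i-1}e^{s^2u^2\sigma_i^2/2}\,\E\big[e^{\ii suT_i}-e^{\ii suT_i^*}\big|\F_{i-1}\big]\,du .
\]
By \eqref{zbmom}, the last conditional expectation, multiplied by $\sigma_i^2$, equals $-\ii su\alpha_i/2+\Op(s^2)$. Also $Z_{i-1}e^{s^2u^2\sigma_i^2/2}$ is within $Cs^2\sigma_i^2$ of $Z_{i-1}$. Hence
\begin{equation}\label{step}
\E[Z_i|\F_{i-1}]-Z_{i-1}=\frac{(\ii s)^3}6\alpha_iZ_{i-1}+\Op(m^{-2}).
\end{equation}
Summing over the steps from $i$ onwards shows that $\E[Z_m|\F_{i-1}]=Z_{i-1}+\Op(m^{-1/2})$. Using this and regularity,
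\[
\sum_i\E[\alpha_iZ_{i-1}]=\E[KZ_m]+\Op(m^{1/2})=Z_{-1}\E K+\Op(m^{1/2}).
\]
So \eqref{step} gives $\E Z_m=Z_{-1}(1+(\ii s)^3\E K/6)+\Op(m^{-1})$. On the other hand,
\[
Z_m=e^{\ii sN}\big(1+s^2(Q-\sigma^2)/2\big)+\Op(m^{-1}).
\]
Since $\E[(Q-\sigma^2)e^{\ii sN}]=\sigma^2(\E^\Box e^{\ii sN}-\E e^{\ii sN})$, and this is $\Op(m^{1/2})$, both claims follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gen}]
Let $X,Y$ be any two of the given martingales, and let $(G,G_1,G_2)$ be centered Gaussian with the covariance matrix of $(N,X,Y)$. By Lemma \ref{box}, the characteristic functions of these two vectors differ by $\Op(m^{-1/2})$ when all arguments are at most $m^{-1/2}\log m$ in absolute value. For $\omega=m^{-2/3}$ we have
\[
(e^{\ii\omega X}-1)/(\ii\omega)=X+\Op(m^{1/3}),
\]
and likewise for $Y,G_1,G_2$. Substituting these difference quotients and evaluating the Gaussian expectations gives
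\begin{align}
\E[Xe^{\ii sN}]&=\ii s\,\E[NX]e^{-s^2\sigma^2/2}+\Op(m^{1/3}),\label{g1}\\
\E[(XY-\E[XY])e^{\ii sN}]&=(\ii s)^2\E[NX]\E[NY]e^{-s^2\sigma^2/2}+\Op(m^{5/6}).\label{g2}
\end{align}
By \eqref{H2} we have $Q-\sigma^2=N_0+\Op(m^{1/4})$. So by \eqref{g1}, the variance bias term in Lemma \ref{box} equals
\[
\tfrac12(\ii s)^3\E[NN_0]e^{-s^2\sigma^2/2}+\Op(m^{-2/3}).
\]

Next let $R=W-\E W-N$, so that $R\prec1$ and
\[
\E e^{\ii s(W-\E W)}=\E e^{\ii sN}+\ii s\,\E[Re^{\ii sN}]+\Op(m^{-1}).
\]
The last $r$ steps of $N$ sum to $\Op(1)$. Removing them and conditioning on $\F_{m-r}$ shows that $\E[(B-\E B)e^{\ii sN}]\prec m^{-1/2}$ and $\E[(B-\E B)N]\prec1$. Now \eqref{H1} and \eqref{g2} give the stated expansion with $\sigma^2$ in place of $\Var(W)$.

Finally, \eqref{cube} shows that regular martingales have third moment $\Op(m)$, so $\E[NX_aY_a]\prec m$ by polarization. Hence $\E[NR]\prec m^{1/4}$ and $\Var(W)=\sigma^2+\Op(m^{1/4})$. Replacing $\sigma^2$ by $\Var(W)$ thus costs $\Op(m^{-3/4})$.
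\end{proof}

\section{The total length of the phrases}\label{length}

Let $\mathcal A$ be an alphabet of $q\ge2$ letters, two of which we call $0$ and $1$. The text $\xi_1,\xi_2,\dots$ is a Markov chain on $\mathcal A$ with any initial law and with transition probabilities $P(a,b)\ge\eta>0$. Each phrase is the shortest nonempty word that starts just after the previous phrase and is not an earlier phrase. For example, $101011100$ is parsed as $1\,|\,0\,|\,10\,|\,11\,|\,100$. Let $L_m$ be the total length of the first $m$ phrases.

Let $\pi$ be the stationary law, and let $h=-\sum\pi(a)P(a,b)\log P(a,b)$ be the entropy, in natural logarithms. By solving the Poisson equation, choose $\psi$ so that
\[
y(a,b)=-\log P(a,b)-h+\psi(b)-\psi(a)
\]
satisfies $\sum_bP(a,b)y(a,b)=0$ for every $a$. Put $\varsigma^2=\sum\pi(a)P(a,b)y(a,b)^2$. If $\varsigma=0$ then $P(a,b)=e^{-h+\psi(b)-\psi(a)}$, and summing over $b$ shows that $\psi$ is constant. Thus $\varsigma=0$ exactly for the uniform source $P\equiv1/q$. Constants below may depend on $P$.

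\begin{theorem}\label{thmL}
Let $\mu_m=\E L_m$ and $\rho_m^2=\Var(L_m)$. Then $\mu_m=h^{-1}m\log m+O(m)$. Moreover $\rho_m^2\sim\varsigma^2h^{-3}m\log m$ if $\varsigma>0$, and $\rho_m^2\asymp m$ if $\varsigma=0$. There are numbers $\kappa_m=O(\rho_m^2)$ such that for every $\epsilon>0$, uniformly over integers $l$ and with $z=(l-\mu_m)/\rho_m$,
\begin{gather}
\Pp(L_m=l)=\frac{\varphi(z)}{\rho_m}\Big(1+\frac{\kappa_m(z^3-3z)}{6\rho_m^3}\Big)+O(m^{-7/6+\epsilon}),\label{localL}\\
|\Pp(L_m\le l)-\Phi(z)|\le C\rho_m^{-1}e^{-z^2/4}+Cm^{-3/5}.\label{dfL}
\end{gather}
\end{theorem}

Since $L_m$ is integer valued, its Kolmogorov distance to the normal therefore has exact order $1/\rho_m$.

We begin by viewing the dictionary as $q$ growing trees. A nonempty word $w$ has length $|w|$, first letter $w_1$ and last letter $w_*$. Put
\[
p(w)=\prod_{t<|w|}P(w_t,w_{t+1}),\qquad\lambda(w)=-\log p(w),\qquad S(w)=\sum_{t<|w|}y(w_t,w_{t+1}).
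\]
Then
\begin{equation}\label{info}
h|w|=\lambda(w)-S(w)+O(1)\qquad\text{and}\qquad|w|\asymp1+\lambda(w).
\end{equation}
Let $a_i$ be the first letter of the $i$th phrase, and let $\F_i$ be generated by the first $i$ phrases and $a_{i+1}$. Let $v_j^a$ be the $j$th phrase that begins with $a$, and $t_j^a$ the letter following it in the text. As $P\ge\eta$, these exist for all $j$. We often omit the superscript $a$.

The \emph{boundary} of $\{v_1,\dots,v_{j-1}\}$ consists of the words beginning with $a$ that are not in this set but whose nonempty proper prefixes all are. By the strong Markov property, given the text up to the first letter of $v_j$, the pair $(v_j,t_j)$ equals $(w,b)$ with probability $p(w)P(w_*,b)$ for each boundary word $w$. Hence, for a fixed $a$, the sequence $(v_j,t_j)$ can be generated from independent copies of the chain started at $a$. One takes $v_j$ to be the shortest new prefix of the $j$th string, and $t_j$ to be the next letter of that string.

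For a function $f(w,b)$ put $\bar f(w)=\sum_bP(w_*,b)f(w,b)$. Functions of $w$ alone are included as a special case. Let $A_jf$ be the conditional mean of $f(v_j,t_j)$ just described, and put
\[
e_j(f)=\E f(v_j,t_j),\qquad\delta_j[f]=f(v_j,t_j)-A_jf .
\]
For functions of words define
\[
\Delta f(w)=\sum_bp(wb)\big(f(wb)-f(w)\big),\qquad\cP=I+\Delta .
\]
Then $\cP$ is the kernel of a Markov chain $\zeta_r$ that moves from $w$ to $wb$ with probability $p(wb)$ and otherwise stays at $w$. This chain is the analog of an extra ball in an urn. If two trees differ only by a leaf $w$ and are fed the same strings, they continue to differ by one leaf, which moves as $\zeta_r$ does.

Inserting $v_j$ replaces it in the boundary by its children. Hence, for functions of words,
\[
A_{j+1}f=A_jf+\Delta f(v_j)=A_j\cP f+\delta_j[\Delta f],\qquad A_1f=f(a).
\]
Iterating, and then summing over $k\le l$, we obtain
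\begin{gather}
e_k(f)=\cP^{k-1}\bar f(a),\qquad A_kf=e_k(f)+\sum_{j<k}\delta_j[\Delta\cP^{k-1-j}\bar f],\label{id1}\\
\sum_{j\le l}\big(f(v_j,t_j)-e_j(f)\big)=\sum_{j\le l}\delta_j[f-\bar f+\cP^{l-j}\bar f].\label{id2}
\end{gather}
In particular $v_j$ has the law of $\zeta_{j-1}$ started at $a$.

Let $\Lambda_j(w)=|w|+\log m+jp(w)$. We say that $f$ has \emph{size $y$ at level $j$} if $|f(w,b)|\le Cy\Lambda_j(w)^C$, with $C$ independent of $m$ and of all indices. Levels are at most $4m$.

\begin{lemma}\label{tree}
\begin{enumerate}
\item If $\zeta_0=w$ and $R=r+1/p(w)$, then $Rp(\zeta_r)$, its reciprocal and $\lambda(\zeta_r)-\log R$ have $L^z$ norms at most $C_z$. In particular, so do $jp(v_j)$ and $\lambda(v_j)-\log j$.
\item If $f$ has size $y$ at level $j$, then $f(v_j,t_j)\prec y$ and $\delta_j[f]\prec y$.
\item Let $f$ have size $1$ at level $k\le C(j+r)$, where $j+r\le4m$. For $i=0,1,2$, the function $\Delta^i\cP^r\bar f$ has size $(j+r)^{-i}$ at level $j$. If $|\bar f(wb)-\bar f(w)|\le C$ for all $w,b$, then $|\Delta\cP^r\bar f(w)|\le C(1+jp(w))/(j+r)$.
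\item If $f$ has size $1$ at level $k$, then $A_kf-e_k(f)\prec k^{-1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
At each step, with probability $p(\zeta_r)$, the value $p(\zeta_r)$ is multiplied by a factor in $[\eta,1-\eta]$. For integers $z\ge1$ this gives
\[
\E p(\zeta_{r+1})^{-z}\le\E p(\zeta_r)^{-z}+\eta^{-z}\E p(\zeta_r)^{1-z},
\]
so $\E p(\zeta_r)^{-z}\le C_zR^z$ by induction on $z$. By Jensen's inequality, $u_r=\E p(\zeta_r)^z$ satisfies $u_{r+1}\le u_r-\eta u_r^{1+1/z}$. Hence $u_{r+1}^{-1/z}\ge u_r^{-1/z}+\eta/z$ and $u_r\le C_zR^{-z}$. This proves (1), and (2) follows from (1) and \eqref{info}.

For (3), the definition of $\Delta$ gives $|\Delta^i\bar f|\le Cp^i\Lambda_k^C$. In the case of bounded increments it gives $|\Delta\bar f|\le Cp$. Now $\Delta^i\cP^r\bar f(w)=\E\,\Delta^i\bar f(\zeta_r)$, and by (1),
\[
\|p(\zeta_r)\|_z\le C_z\frac{1+jp(w)}{j+r},\qquad\|\Lambda_k(\zeta_r)\|_z\le C_z\Lambda_j(w).
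\]
H\"older's inequality completes the proof of (3). By (2) and (3), each martingale difference in \eqref{id1} is $\prec1/k$, which gives (4).
\end{proof}

We next determine how the phrases are shared among the trees. Fix a constant $\Gamma$, on which other constants may depend, and call $\{k:|k-m|\le\Gamma\sqrt m\}$ the \emph{window}. Let $k_a=k_a(k)$ be the number of the first $k$ phrases that begin with $a$. With $f_b(w,b')=\mathbf 1(b'=b)$ we have the balance equations
\begin{equation}\label{balance}
k_b=\sum_a\sum_{j\le k_a}f_b(v_j^a,t_j^a)+\mathbf 1(a_1=b)-\mathbf 1(a_{k+1}=b).
\end{equation}

\begin{lemma}\label{counts}
There are integers $m_a\ge\eta m-C$ with sum $m$ such that
\begin{equation}\label{fixed}
m_b=\sum_a\sum_{j\le m_a}e_j^a(f_b)+O(1).
\end{equation}
For $k$ in the window, $x_a:=k_a(k)-m_a\prec\sqrt m$.
\end{lemma}

\begin{proof}
Each $(e^a_j(f_b))_b$ is a probability vector with entries at least $\eta$. Extend $n_{ab}(l)=\sum_{j\le l}e_j^a(f_b)$ to real $l\ge0$ by linear interpolation. The map $(l_a)\mapsto(\sum_an_{ab}(l_a))_b$ preserves the simplex of nonnegative vectors with sum $m$. Rounding a fixed point, which exists by Brouwer's theorem, gives the $m_a$.

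By \eqref{id2}, the inner sum in \eqref{balance} is $n_{ab}(k_a)+\Op(\sqrt m)$. Subtracting \eqref{fixed}, the row vector $x=(x_a)$ satisfies $x=x\widetilde\Pi+\Op(\sqrt m)$, where $\widetilde\Pi$ is a random stochastic matrix with entries at least $\eta$. For any such matrix,
\[
\sum_b|(x\widetilde\Pi)_b|\le(1-q\eta)\sum_a|x_a|+q\eta\Big|\sum_ax_a\Big| .
\]
As $\sum_ax_a=k-m$, the claim follows.
\end{proof}

Lemma \ref{counts} gives the following \emph{substitution rule}. Write $d=1+|l-m_a|$. Suppose that $U(l)\prec m^C$ for $l\le2m$, and that $U(l)\prec y(d)$ for $d\le m^{2/3}$, where $y(d)$ is a fixed finite sum of terms $d^\alpha m^\beta$ with $\alpha\ge0$. Then $U(k_a)\prec y(\sqrt m)$. Indeed, the maximum of $|U(l)|/y(d)$ over $d\le m^{2/3}$ is $\prec1$, and $k_a$ falls outside this range with negligible probability.

If $|f|\le C(|w|+\log m)^C$, then \eqref{id1} and Lemma \ref{tree} also give
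\begin{equation}\label{freeze}
A_lf=e_{m_a}(f)+\Op(m^{-1/2}+d/m)\qquad\text{for }d\le m^{2/3}.
\end{equation}
So in the window the letters $a_i$ nearly form a Markov chain with matrix $\Pi(a,b)=e^a_{m_a}(f_b)\ge\eta$. Let $\pi'$ be the stationary law of $\Pi$, and put
\[
\bar\ell(a)=\E|v^a_{m_a}|,\qquad c=\pi'\bar\ell,\qquad\theta=\sum_{r\ge0}\Pi^r(\bar\ell-c).
\]
Since $\Delta S=0$, we have $\E S(v_j)=0$. Then \eqref{info} and Lemma \ref{tree}(1) give $\bar\ell(a)=h^{-1}\log m+O(1)$. Therefore
\begin{equation}\label{ctheta}
c=h^{-1}\log m+O(1),\qquad\theta=O(1),\qquad\bar\ell+\Pi\theta-\theta=c .
\end{equation}

\begin{lemma}\label{mix}
Let $k$ be in the window and $r=\lceil\log^2m\rceil$. Then
\begin{align*}
\E[\theta(a_{k+1})|\F_{k-r}]&=\pi'\theta+\Op(m^{-1/2}),\\
\E[L_{k+1}-L_k|\F_{k-r}]&=c+\Op(m^{-1/2}).
\end{align*}
\end{lemma}

\begin{proof}
Let $k-r<i\le k+1$. By \eqref{freeze} and substitution, the values of $\Pp(a_{i+1}=b|\F_{i-1})$ and $\E[L_i-L_{i-1}|\F_{i-1}]$ are $\Pi(a_i,b)$ and $\bar\ell(a_i)$, up to $\Op(m^{-1/2})$. Iterate $r$ times, and use that the rows of $\Pi^r$ differ negligibly from $\pi'$.
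\end{proof}

An \emph{array} is a sequence of functions $f_j$, $j\le2m$, with $f_j$ of size $1$ at level $j$. The corresponding \emph{tree martingale} is
\[
N(k)=T_0+\sum_a\sum_{j\le k_a(k)}\delta_j^a[f_j].
\]
Here $T_0$ is a bounded centered function of $a_1$, taken to be zero unless specified. Since $k_a(k)$ is $\F_{k-1}$ measurable, $N(k)$ is a martingale for $(\F_k)$. We write $N=N(m)$. Linear combinations of tree martingales with bounded coefficients are again tree martingales. Bounding the sum of squared steps by the sum over all $a$ and $j\le k$, we have
\begin{equation}\label{norms}
\E N(k)^2\le\E T_0^2+\sum_a\sum_{j\le k}e_j^a(f_j^2).
\end{equation}
Similarly, $\|N(k)\|_4\le C\sqrt m$ if the moments $e^a_j(f_j^4)$ are bounded.

\begin{lemma}\label{reg}
Tree martingales are regular. If $e_j^a(f_j)=0$ for $j\le m_a$, then
\[
Q(N)=\sum_a\sum_{j\le m_a}e_j^a(f_j^2)+\Op(\sqrt m),\qquad K(N)=\sum_a\sum_{j\le m_a}e_j^a(f_j^3)+\Op(\sqrt m).
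\]
\end{lemma}

\begin{proof}
Each step is bounded by $\max_{a,j}|\delta_j^a[f_j]|\prec1$. Subtracting $e_j^a(f_j)$ from $f_j$ on words beginning with $a$ changes neither the martingale nor the size of the array. So we may assume that all these means vanish.

Then $A_jf_j\prec j^{-1/2}$ by Lemma \ref{tree}(4). The conditional second and third moments of $\delta_j[f_j]$ are therefore $A_j(f_j^2)+\Op(1/j)$ and $A_j(f_j^3)+\Op(j^{-1/2})$. Apply Lemma \ref{tree}(4) again, sum over $j\le k_a$, and use $x_a\prec\sqrt m$.
\end{proof}

We now bring $L_m$ into the form \eqref{H1}. Following the idea of Gordin's martingale approximation \cite{Go}, we add a telescoping term to the phrase length and put
\[
F(w,b)=|w|+\theta(b)-\theta(w_1)-c .
\]
By \eqref{ctheta}, $e^a_{m_a}(F)=0$ for every $a$. Define the array
\[
g_j=F-\bar F+\cP^{(m_a-j)^+}\bar F,\qquad\text{where }a=w_1 .
\]
From now on $N(k)$ denotes its tree martingale with $T_0=\theta(a_1)-\E\theta(a_1)$.

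\begin{lemma}\label{rep}
There are numbers $\beta_a=O(1)$ and $\gamma=h^{-1}m\log m+O(m)$, and tree martingales $X_a(k)$ and $U_a(k)$, such that for $k$ in the window
\begin{align}
L_k&=\gamma+c(k-m)+N(k)-\theta(a_{k+1})\notag\\
&\qquad+\frac1m\sum_ax_a\Big(U_a(k)+\frac{\beta_ax_a}2\Big)+\Op(m^{-1/4}),\label{repL}\\
x_a&=(k-m)\pi'(a)+X_a(k)+\Op(1).\label{repx}
\end{align}
Moreover $X_a(k)$ and $U_a(k)$ have $L^4$ norms $O(\sqrt m)$.
\end{lemma}

\begin{proof}
Let $f$ be $F$ or one of the $f_b$. On words beginning with $a$ define
\[
f^{(j)}=f-\bar f+\cP^{(m_a-j)^+}\bar f,\qquad\dot f^{(j)}=m\Delta\cP^{(m_a-j)^+}\bar f .
\]
By Lemma \ref{tree}(3) these are arrays, and $|\dot f^{(j)}|\le C(1+jp(w))$. The functions $f_b^{(j)}$ are bounded. For $d=1+|l-m_a|\le m^{2/3}$ consider
\[
\cP^{l-j}\bar f-\cP^{(m_a-j)^+}\bar f-(l-m_a)\dot f^{(j)}/m .
\]
For $j\le\min(l,m_a)$ this is a sum of at most $d^2$ terms $\pm\Delta^2\cP^r\bar f$ with $j+r\ge m_a-d$, so it has size $d^2/m^2$ at level $j$. For $m_a<j\le l$ it has size $d/m$. Its total contribution to \eqref{id2} is thus $\Op(d^2m^{-3/2}+d^{3/2}m^{-1})$. By substitution,
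\begin{equation}\label{ex1}
\sum_{j\le k_a}\big(f(v_j,t_j)-e_j(f)\big)=\sum_{j\le k_a}\delta_j[f^{(j)}]+\frac{x_a}m\sum_{j\le k_a}\delta_j[\dot f^{(j)}]+\Op(m^{-1/4}).
\end{equation}
The same Taylor expansion, applied to $e_j(f)=\cP^{j-1}\bar f(a)$, gives
\begin{equation}\label{ex2}
\sum_{j\le k_a}e_j(f)=\sum_{j\le m_a}e_j(f)+x_ae_{m_a}(f)+\frac{\beta_a(f)x_a^2}{2m}+\Op(m^{-1/2}),
\end{equation}
where $\beta_a(f)=m\Delta\cP^{m_a-1}\bar f(a)=O(1)$.

By telescoping,
\[
L_k=ck+\theta(a_1)-\theta(a_{k+1})+\sum_a\sum_{j\le k_a}F(v_j^a,t_j^a).
\]
Apply \eqref{ex1} and \eqref{ex2} with $f=F$. The term $x_ae_{m_a}(F)$ vanishes, and we obtain \eqref{repL} with $U_a(k)=\sum_{j\le k_a}\delta_j^a[\dot F^{(j)}]$, $\beta_a=\beta_a(F)$ and
\[
\gamma=cm+\E\theta(a_1)+\sum_a\sum_{j\le m_a}e_j^a(F).
\]
Since $\Delta S=0$, Lemma \ref{tree}(1), \eqref{info} and \eqref{ctheta} give
\begin{equation}\label{PF}
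h\,\cP^r\bar F(w)=\log\frac{r+1/p(w)}m-S(w)+O(1).
\end{equation}
Thus $e_j(F)=h^{-1}\log(j/m)+O(1)$, which yields the estimate of $\gamma$.

Now insert \eqref{ex1} and \eqref{ex2} with $f=f_b$ in \eqref{balance}, and subtract \eqref{fixed}. We get $x(I-\Pi)=\mathcal E(k)+\Op(1)$, where $\mathcal E(k)$ is a row vector of tree martingales with bounded arrays. The matrix $G=\sum_{r\ge0}(\Pi^r-\mathbf 1\pi')$ has bounded entries, and $(I-\Pi)G=I-\mathbf 1\pi'$. Multiplying by $G$ gives \eqref{repx} with $X=\mathcal EG$. The $L^4$ bounds follow from the remark after \eqref{norms}.
\end{proof}

The next lemma supplies \eqref{H2}, together with moment estimates that lose no logarithms. Put $H=1+\varsigma^2\log m$.

\begin{lemma}\label{mom}
\begin{enumerate}
\item $\E N^2=\varsigma^2h^{-3}m\log m+O(m\sqrt H)$ and $\E K(N)=O(mH)$.
\item There is a tree martingale $N_0$ with $\E N_0^2=O(mH)$ for which \eqref{H2} holds.
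\item We have $\rho_m^2=\E N^2+O(\sqrt{mH})$ and $\mu_m=\gamma+O(1)$. For $k$ in the window,
\[
\mu_k=\mu_m+c(k-m)+O(1),\qquad\rho_k^2=\rho_m^2+O\big(|k-m|H+\sqrt{mH}\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that for $j\le m$,
\begin{equation}\label{Smom}
\begin{gathered}
\|S(v_j)\|_z\le C_z\sqrt H,\qquad\E S(v_j)^3=O(H),\\
\E S(v_j)^2=\varsigma^2h^{-1}\log j+O(1).
\end{gathered}
\end{equation}
If $\varsigma=0$ then $S\equiv0$, so assume $\varsigma>0$. Given the earlier strings, $|v_j|$ is a bounded stopping time for the $j$th string $\omega$. Along $\omega$, the function $S$ is a martingale with bounded steps and conditional variances $V(\omega_t)$, where $V(a)=\sum_bP(a,b)y(a,b)^2$. Since $|v_j|$ has $L^z$ norms $O(\log m)$, Burkholder's inequality gives the first bound.

Put $\Sigma=\sum_{t<|v_j|}V(\omega_t)$. The Poisson equation for $V$ gives $\Sigma=\varsigma^2|v_j|+S'+O(1)$, where $S'$ is another stopped martingale with bounded steps. By \eqref{info} and Lemma \ref{tree}(1), the variable $\Sigma-\varsigma^2h^{-1}\log j$ has mean $O(1)$ and $L^2$ norm $O(\sqrt H)$. Now $\E S(v_j)^2=\E\Sigma$, and \eqref{cube} gives $\E S(v_j)^3=3\E[S(v_j)\Sigma]+O(\E|v_j|)$. As $\E S(v_j)=0$, this proves \eqref{Smom}.

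For $j\le m_a$, \eqref{PF} shows that
\begin{equation}\label{gS}
|g_j(w,b)+S(w)/h|\le C+C|\lambda(w)-\log j| .
\end{equation}
It also shows that $g_j$ changes by $O(1)$ when $b$ is changed or a letter is appended to $w$. For these $j$ we have $e_j(g_j)=e_{m_a}(F)=0$. Moreover \eqref{Smom}, \eqref{gS} and Lemma \ref{tree}(1) give
\[
e_j(g_j^2)=\varsigma^2h^{-3}\log j+O(\sqrt H),\qquad e_j(g_j^3)=O(H).
\]
Part (1) now follows from Lemma \ref{reg}.

For (2), let $s_j^a$ be the conditional variance of $\delta_j^a[g_j]$. Put $b_a=e^a_{m_a}(F^2)$ and $b^\circ=\varsigma^2h^{-3}\log m$, so that $b_a=b^\circ+O(\sqrt H)$. For $d=1+|j-m_a|\le m^{2/3}$, the function $g_j-F$ has size $d/m$ at level $j$. Hence \eqref{freeze} gives
\begin{equation}\label{sj}
s_j^a=b_a+\Op(m^{-1/2}+d/m).
\end{equation}
For $j\le m_a$ we also have $s_j^a=A_j(g_j^2)+\Op(1/j)$, as in Lemma \ref{reg}. Taking $k=m$, so that $\sum x_a=0$, we find
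\[
Q(N)=\sum_a\sum_{l\le m_a}A_l^a(g_l^2)+\sum_a(b_a-b^\circ)x_a+\Op(1).
\]
By \eqref{id1}, the first inner sum is a constant plus $\sum_{j\le m_a}\delta_j^a[\chi_j]$, where
\[
\chi_j=\sum_{j<l\le m_a}\Delta\cP^{l-1-j}\,\overline{g_l^2}.
\]
This is an array by Lemma \ref{tree}(3). Changing the upper limit of $\sum_j\delta_j^a[\chi_j]$ from $m_a$ to $k_a$ costs $\Op(m^{1/4})$. By \eqref{repx}, condition \eqref{H2} therefore holds with
\[
N_0=\sum_a\sum_{j\le k_a}\delta_j^a[\chi_j]+\sum_a(b_a-b^\circ)X_a .
\]

The second sum has $L^2$ norm $O(\sqrt{mH})$. For the first, the bounded increments of $g_l$ give $|\Delta\overline{g_l^2}(w)|\le Cp(w)(1+|\bar g_l(w)|)$. By Jensen's inequality, \eqref{Smom} and \eqref{gS},
\[
\big\|\Delta\cP^{l-1-j}\overline{g_l^2}(v_j)\big\|_2\le\big\|\Delta\overline{g_l^2}(v_{l-1})\big\|_2\le C\sqrt H/l .
\]
So $e_j(\chi_j^2)\le CH(1+\log(m/j))^2$ for $j\le m$. These bounds sum to $O(mH)$, and \eqref{norms} completes the proof of (2).

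Finally, Lemma \ref{rep} shows that $L_k-\gamma-c(k-m)-N(k)$ is bounded in $L^2$. By \eqref{sj} and substitution, each step of $N$ in the window has variance $O(H)$. Together with (1), these facts give (3).
\end{proof}

It remains to control the characteristic function away from the origin. As in McDonald's approach to local limit theorems \cite{McD}, we do so by finding many independent Bernoulli summands.

\begin{lemma}\label{switch}
We have $\rho_m^2\ge c_0m$. For $|s|\le\pi$, the quantity $|\E e^{\ii sL_m}|$ is at most $e^{-c_0ms^2}$ plus a negligible term.
\end{lemma}

\begin{proof}
Call a word $u$ a \emph{site} if the phrases beginning with $u$ among the first $m$ are, in order of appearance, either $u,u0,u1$ or $u,u0,u01$. \emph{Switching} at $u$ exchanges the third phrase for its alternative. The result is again a valid parsing, because the parent of the new phrase appears earlier and no later phrase begins with $u$.

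Exactly three phrases begin with a site, more begin with a proper prefix of it, and fewer begin with a proper extension of it. So no site is a prefix of another, and switching preserves the set of sites. It also preserves the first and last letter of every phrase. Hence the change from $u1$ to $u01$ multiplies the probability of the text by
\[
P(u_*,0)P(0,1)/P(u_*,1)\in[\eta^2,\eta^{-1}],
\]
whatever happens at the other sites. Given the parsing up to switches, $L_m$ is therefore a constant plus a sum of independent Bernoulli variables, one for each site, with parameters bounded away from $0$ and $1$. It suffices to show that there are at least $c_0m$ sites, except with negligible probability.

Let $J(l)$ count the sites formed by $v_1^0,\dots,v_l^0$. Since $|J(l+1)-J(l)|\le1$, Lemma \ref{counts} allows us to consider $J(l)$ with $l=m_0$. Generate this tree from $l$ independent strings, and compare it with the tree obtained by deleting one string. The two differ by one leaf, which moves down a path to a final word $v$. Phrases beginning with a word that is not a prefix of $v$ are the same in both trees and come in the same order. In each tree at most one prefix of $v$ is a site. So deleting a string changes $J(l)$ by at most $1$, and replacing a string changes it by at most $2$. The bounded differences inequality \cite{Mc} gives
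\[
\Pp\big(J(l)\le\E J(l)-t\big)\le e^{-t^2/(2l)}.
\]

To bound $\E J(l)$ from below, consider the words $u$ beginning with $0$ for which $p(u)\le4/(\eta l)<p(u^-)$, where $u^-$ is the parent of $u$. Their probabilities sum to $1$, so there are at least $\eta l/4$ of them, and each has $p(u)\ge4/l$. The number of strings needed to insert $u^-$ is a sum of geometric variables, one for each prefix of $u^-$. Its mean is at most $1/(\eta p(u^-))\le l/4$, so it is at most $l/2$ with probability at least $1/2$.

On that event, the number of remaining strings that begin with $u$ is binomial with mean between $2$ and $4/\eta$. It equals $3$ with probability at least $c_0$. Given this, the second of the three strings begins with $u0$ and the third with $u1$ with probability at least $\eta^2$, and then $u$ is a site. Thus $\E J(l)\ge c_0l$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmL}]
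The estimates of $\mu_m$ and $\rho_m^2$ follow from Lemmas \ref{rep}, \ref{mom} and \ref{switch}. In both cases $\rho_m^2\asymp mH$.

Take $k=m$ in Lemma \ref{rep}. Then $W=L_m$ satisfies \eqref{H1} with $B=-\theta(a_{m+1})$ and $Y_a=U_a+\beta_aX_a/2$. Lemmas \ref{mix}, \ref{reg} and \ref{mom}(2) verify the remaining hypotheses of Theorem \ref{gen}. By Lemmas \ref{rep} and \ref{mom} and the Cauchy--Schwarz inequality, each term of \eqref{kappa} is $O(mH)$. This defines $\kappa_m=O(\rho_m^2)$.

In the inversion formula
\[
\Pp(L_m=l)=\frac1{2\pi}\int_{-\pi}^\pi e^{-\ii sl}\,\E e^{\ii sL_m}\,ds,
\]
use Theorem \ref{gen} for $|s|\le m^{-1/2}\log m$. By Lemma \ref{switch} the rest of the integral is negligible, and so is the integral of the approximating function over $|s|>m^{-1/2}\log m$. This proves \eqref{localL}.

Since $L_m-\mu_m\prec\sqrt m$, the absolute errors in \eqref{localL} sum over $l$ to $\Op(m^{-2/3})$. To get \eqref{dfL}, sum \eqref{localL} over the lower tail if $z\le0$ and over the upper tail if $z>0$, and compare the sum with an integral.
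\end{proof}

\section{The number of phrases}\label{number}

For the source of Section \ref{length}, let $M_n=\max\{m:L_m\le n\}$ be the number of complete phrases in the first $n$ letters. Put $\nu_n=\E M_n$, $\tau_n^2=\Var(M_n)$ and $W_n=(M_n-\nu_n)/\tau_n$.

\begin{theorem}\label{main}
We have $\tau_n^2\sim\varsigma^2n/\log^2n$ if $\varsigma>0$, and $\tau_n^2\asymp n/\log^3n$ if $\varsigma=0$. In both cases the following hold.
\begin{enumerate}
\item For every $\epsilon>0$, uniformly over integers $k$,
\[
\Pp(M_n=k)=\frac1{\tau_n}\varphi\Big(\frac{k-\nu_n}{\tau_n}\Big)+O(n^{-1+\epsilon}).
\]
The absolute errors sum over $k$ to $O(n^{-1/2+\epsilon})$.
\item The differences $D_k=\Pp(M_n\le k)-\Phi((k+\frac12-\nu_n)/\tau_n)$ satisfy
\[
\sup_k|D_k|\le\frac C{\tau_n\log n}\qquad\text{and}\qquad\sum_k|D_k|\le\frac C{\log n}.
\]
\item The distances of $W_n$ to the normal are
\begin{align*}
\sup_x|\Pp(W_n\le x)-\Phi(x)|&=\frac{1+O(1/\log n)}{2\sqrt{2\pi}\,\tau_n},\\
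\int_{\mathbb R}|\Pp(W_n\le x)-\Phi(x)|\,dx&=\frac{1+O(1/\log n)}{4\tau_n}.
\end{align*}
\end{enumerate}
\end{theorem}

The distribution function of an integer valued variable is constant on each interval $[k,k+1)$. The leading terms in (3) are exactly the errors that this forces. So, asymptotically, no integer valued variable is closer than $M_n$ to the normal law with mean $\nu_n$ and variance $\tau_n^2$. The reason is that Theorem \ref{thmL} locates $L_m$ to within $O(1)$ letters, while a phrase has length of order $\log n$.

We need one more lemma, a form of the renewal theorem.

\begin{lemma}\label{renew}
For $k$ in the window of $m$, uniformly in $n$,
\[
\Pp(M_n=k)=c\,\Pp(L_k=n)+\Op(m^{-1}).
\]
\end{lemma}

\begin{proof}
Let $\ell=L_{k+1}-L_k$. Then $M_n=k$ exactly when $n=L_k+j$ for some $0\le j<\ell$. Hence $\Pp(M_n=k)$ is the $n$th Fourier coefficient of
\[
\Psi(s)=\E\Big[e^{\ii sL_k}\sum_{0\le j<\ell}e^{\ii sj}\Big]=\frac{\E e^{\ii sL_{k+1}}-\E e^{\ii sL_k}}{e^{\ii s}-1}.
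\]
For $m^{-1/2}\log m<|s|\le\pi$, both $\Psi(s)$ and $\E e^{\ii sL_k}$ are negligible by Lemma \ref{switch}. For $|s|\le m^{-1/2}\log m$, let $r$ be as in Lemma \ref{mix}. Since $L_{k+1}-L_{k-r}\prec1$, that lemma gives
\[
\Psi(s)=\E[\ell e^{\ii sL_{k-r}}]+\Op(m^{-1/2})=c\,\E e^{\ii sL_k}+\Op(m^{-1/2}).
\]
Integrating over $s$ proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $m$ be the largest integer with $\mu_m\le n$, and let $c$ be the corresponding constant in \eqref{ctheta}. Then $m\sim hn/\log n$ and $c\sim h^{-1}\log n$. By Lemma \ref{mom}(3), $n-\mu_m=O(c)$. Since every phrase has at least one letter,
\begin{equation}\label{tail}
|M_n-m|\le|L_m-n|+1\prec\sqrt m .
\end{equation}Put
\[
\nu=m+\frac{n-\mu_m}c,\qquad\tau=\frac{\rho_m}c,\qquad y_k=\frac{k-\nu}\tau,\qquad z_k=\frac{\mu_k-n}{\rho_k}.
\]
In the window, $|k-m|\le\tau|y_k|+C$ and $|y_k|\le C\log m$. Also $\tau/m\le C/\rho_m$, because $\rho_m^2\le Ccm$. So Lemma \ref{mom}(3) gives, for $k$ in the window,
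\begin{equation}\label{zy}
\frac{\rho_k}{\rho_m}=1+O\Big(\frac{1+|y_k|}{\rho_m}\Big),\qquad z_k=y_k+O\Big(\frac{1+y_k^2}{\rho_m}\Big).
\end{equation}
For $m/2\le k\le2m$ we have $c\sqrt m/\rho_k\ge c_0\sqrt{\log m}$, with $c_0$ independent of $\Gamma$. Since $\mu_k$ is increasing, we can fix $\Gamma$ so large that, for all large $n$,
\begin{equation}\label{edge}
|y_k|,\ |z_k|\ge3\sqrt{\log m}\quad\text{if }m/2\le k\le2m\text{ and }|k-m|\ge\Gamma\sqrt m-1 .
\end{equation}

The events $\{M_n<k\}$ and $\{L_k>n\}$ coincide. So \eqref{dfL} and \eqref{zy} show that $E_k=\Pp(M_n<k)-\Phi(y_k)$ satisfies
\begin{equation}\label{Ek}
|E_k|\le C\rho_m^{-1}e^{-y_k^2/5}+Cm^{-3/5}
\end{equation}
in the window. By \eqref{edge} and the monotonicity of distribution functions, \eqref{Ek} holds for every integer $k$. Use it for $|k-m|\le m^{0.52}$, and use \eqref{tail} for the other $k$. This gives
\begin{equation}\label{sumE}
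\sum_k(1+|y_k|)|E_k|\le C\tau/\rho_m=C/c .
\end{equation}

Now $\Phi(y_k)=\Pp(\widehat M<k)$ for $\widehat M=\lfloor\nu+\tau Z\rfloor$. The function $u(y)=y-\lfloor y\rfloor-\frac12$ has a bounded primitive. Integration by parts therefore shows that $\E u(\nu+\tau Z)$ and $\E[Zu(\nu+\tau Z)]$ are $O(1/\tau)$. Hence $\widehat M$ has mean $\nu-\frac12+O(1/\tau)$ and variance $\tau^2+O(1)$. By \eqref{sumE} and summation by parts, the first and second moments of $M_n-\nu$ and $\widehat M-\nu$ differ by $O(1/c)$ and $O(\tau/c)$ respectively. Thus
\begin{equation}\label{match}
\nu_n=\nu-\tfrac12+O(1/c),\qquad\tau_n=\tau+O(1/c).
\end{equation}
The asymptotics of $\tau_n$ now follow from those of $\rho_m$.

By \eqref{match},
\[
\frac{k+\frac12-\nu_n}{\tau_n}=y_{k+1}+O\Big(\frac{1+|y_{k+1}|}{\rho_m}\Big).
\]
Since $\rho_m\asymp\tau_n\log n$, part (2) follows from \eqref{Ek} and \eqref{sumE}.

For (3), let $G(y)=\Phi((y-\nu_n)/\tau_n)$. For $y\in[k,k+1)$,
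\[
\Pp(M_n\le y)-G(y)=D_k+G(k+\tfrac12)-G(y).
\]
By Taylor's formula, the function $|G(\lfloor y\rfloor+\frac12)-G(y)|$ has supremum $1/(2\sqrt{2\pi}\,\tau_n)+O(\tau_n^{-2})$ and integral $\frac14+O(1/\tau_n)$. Combining this with (2) and rescaling gives (3).

Finally we prove (1). For $k$ in the window, Lemma \ref{renew}, \eqref{localL}, \eqref{zy} and \eqref{match} give
\[
\Pp(M_n=k)=\frac c{\rho_k}\varphi(z_k)+\Op(m^{-1})=\frac1{\tau_n}\varphi\Big(\frac{k-\nu_n}{\tau_n}\Big)+\Op(m^{-1}).
\]
For the other $k\in[m/2,2m]$, apply Lemma \ref{renew} with $k$ in the role of $m$. Then \eqref{localL} and \eqref{edge} show that $\Pp(M_n=k)$ and its normal approximation are both $\Op(m^{-1})$. For all remaining $k$ both are negligible, by \eqref{tail}. Summing over $|k-m|\le m^{1/2+\epsilon/2}$, and using \eqref{tail} once more for the tails, bounds the sum of the absolute errors by $O(n^{-1/2+\epsilon})$.
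\end{proof}

\end{document}
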